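\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dz}{\dot z}
\newcommand{\dg}{\dot\gamma}
\newcommand{\ehz}{c_{\mathrm{EHZ}}}

\begin{document}

\title{On the capacity formula for convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haim-Kislev's formula for the Ekeland--Hofer--Zehnder capacity of a convex polytope in $\R^{2n}$. It rests on the observation that the action of a loop is the expected action of a random polygon with at most one edge for each facet. The same proof produces a closed characteristic of minimal action of this form.
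\end{abstract}

\section{Introduction and main results}

Symplectic capacities originate in Gromov's non-squeezing theorem \cite{Gr}. Two of them, constructed from Hamiltonian dynamics by Ekeland and Hofer \cite{EH} and by Hofer and Zehnder \cite{HZ}, agree on convex bodies in $\R^{2n}$. Their common value, the EHZ capacity, is the least action of a closed characteristic on the boundary. For polytopes, Haim-Kislev \cite{HK} expressed this value through a finite dimensional maximization problem. Her formula implies that the capacity is subadditive under hyperplane cuts \cite{HK}, and it is the starting point of the proof that computing the capacity is NP-hard \cite{LV}. Our aim is to give a short and elementary proof of it.

We first fix notation. Let $\omega$ be the standard symplectic form and $J$ the standard complex structure on $\R^{2n}$. Throughout, $K\subset\R^{2n}$ is a convex polytope with non-empty interior and with facets $F_1,\dots,F_m$. We write $n_i$ for the outer unit normal of $F_i$, we put $h_i=\max_{x\in K}\langle x,n_i\rangle$, and $S_m$ denotes the symmetric group.

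\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{formula}
The EHZ capacity of $K$ is given by
\begin{equation}\label{main}
\ehz(K)=\frac12\Bigg[\max_{\sigma\in S_m,\ \beta\in M(K)}\ \sum_{1\le j<i\le m}\beta_{\sigma(i)}\beta_{\sigma(j)}\,\omega(n_{\sigma(i)},n_{\sigma(j)})\Bigg]^{-1},
\end{equation}
where
\[
M(K)=\Big\{\beta\in[0,\infty)^m:\ \sum_i\beta_ih_i=1,\ \sum_i\beta_in_i=0\Big\}.
\]
\end{theorem}

In \cite{HK} the formula is deduced from the following statement, which we obtain at the same time.

\begin{theorem}[{\cite[Theorem 1.5]{HK}}]\label{simple}
Some closed characteristic of minimal action on $\partial K$ is a polygon whose edges are positive multiples of the vectors $Jn_i$, with each index $i$ used at most once. It enters the relative interior of each facet at most once.
\end{theorem}

The original proof passes to Clarke's dual action principle \cite{Cl} in its non-smooth form \cite{AO}. A minimizer is approximated in $W^{1,2}$ by polygons. One iterative procedure splits their edges into the directions $Jn_i$, and a second one merges edges of equal direction. A compactness argument then yields a limit, which duality converts back into a characteristic. Shi and Lu \cite{SL} follow the same scheme for generalized capacities, and we know of no essentially different proof.

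Here the approximation, the splitting, the merging and the passage to the limit are all replaced by the computation of one expected value (Lemma \ref{average}). Given Clarke's principle, this computation is the entire proof (Remark \ref{clarke}). We do not need to assume that principle, however, since Farkas' lemma shows directly that a maximizer in \eqref{main} gives a closed characteristic (Lemma \ref{fit}).

Both lemmas have relatives in the literature. Abels and Vinberg \cite{AV} interpreted the coordinates on free two-step nilpotent semigroups, which are iterated integrals like ours, as probabilities of inequalities between independent random variables. As far as we know, this interpretation has not been applied to capacities. Lemma \ref{fit} is a finite dimensional counterpart of the Lagrange multiplier step in Clarke's principle. Its strategy of fitting an extremal polygon into a translate of the body is familiar from the approach of D.~Bezdek and K.~Bezdek to shortest billiard trajectories \cite{BB}, see also \cite{ABKS}.

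Section \ref{prelim} contains the definitions and a change of variables. Both theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{The EHZ capacity}

Our sign convention is $\omega(x,y)=\langle Jx,y\rangle$. The opposite convention gives the same maximum in \eqref{main}, as one sees by reversing the order $\sigma$. A \emph{loop} is an absolutely continuous map $z:[0,1]\to\R^{2n}$ with $z(0)=z(1)$. Its \emph{action} $A(z)$ is defined by
\begin{equation}\label{action}
2A(z)=\int_0^1\omega(z(s),\dz(s))\,ds=\iint_{0<r<s<1}\omega(\dz(r),\dz(s))\,dr\,ds .
\end{equation}
The second equality holds because $z(s)=z(0)+\int_0^s\dz$ and $\int_0^1\dz=0$. It shows that $A$ is invariant under translations, and that a closed polygon $z$ with consecutive edge vectors $w_1,\dots,w_k$ satisfies
\begin{equation}\label{polygon}
2A(z)=\sum_{i<j}\omega(w_i,w_j).
\end{equation}

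\begin{definition}\label{char}
A \emph{closed characteristic} on $\partial K$ is a non-constant loop $\gamma\in W^{1,2}([0,1],\R^{2n})$ with values in $\partial K$ such that, for almost every $s$, the velocity $\dg(s)$ is a non-negative combination of the vectors $Jn_i$ with $\gamma(s)\in F_i$.
\end{definition}

As in \cite[Section 2.2]{HK}, we start from the standard description
\begin{equation}\label{capacity}
\ehz(K)=\min\{A(\gamma):\ \gamma\text{ is a closed characteristic on }\partial K\}.
\end{equation}
This may be taken as the definition of the capacity of a polytope. For its agreement with the continuous extension of the capacity from smooth convex bodies, see \cite[Proposition 2.7]{AO}. We use nothing else about capacities, and the existence of a minimizer in \eqref{capacity} will come out of the proof.

\subsection{Normalization for convex polytopes}

A translation of $K$ does not change $M(K)$, because of the constraint $\sum\beta_in_i=0$. Hence it changes neither side of \eqref{main}, and we may assume that $0$ is an interior point of $K$. Put $v_i=Jn_i/h_i$. Since $\omega(x,v_i)=\langle x,n_i\rangle/h_i$, we have
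\begin{equation}\label{facets}
K=\{x:\ \omega(x,v_i)\le1\text{ for all }i\},\qquad F_i=\{x\in K:\ \omega(x,v_i)=1\}.
\end{equation}
As $K$ is bounded, every vector is a non-negative combination of the $v_i$. Applying this to $-v_1$, we see that the compact set
\[
\Delta=\Big\{t\in[0,\infty)^m:\ \sum_it_i=1,\ \sum_it_iv_i=0\Big\}
\]
is non-empty. Define
\[
Q(\sigma,t)=\sum_{i<j}t_{\sigma(i)}t_{\sigma(j)}\,\omega(v_{\sigma(i)},v_{\sigma(j)}),\qquad \mu=\max_{\sigma\in S_m,\ t\in\Delta}Q(\sigma,t).
\]
Substituting $t_i=\beta_ih_i$ and reversing the order $\sigma$ identifies $\mu$ with the maximum in \eqref{main}. Theorem \ref{formula} thus asserts that $\ehz(K)=1/(2\mu)$.

We shall use Farkas' lemma in the following form \cite[Section 7.3]{Sch}. For linear functionals $f_i$ on $\R^{2n}$ and real numbers $c_i$, the finite system $f_i(b)\le c_i$ has a solution $b$ if and only if $\sum\lambda_ic_i\ge0$ whenever $\lambda_i\ge0$ and $\sum\lambda_if_i=0$.

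\section{Orbits of minimal action on polytopes}\label{proofs}

The idea is to read $\mu$ as the sharp constant in an isoperimetric inequality. To prove the inequality, we gather all the motion of a loop in the direction $v_i$ at a single random moment, independently for each $i$. On average this preserves the action. The inequality bounds the action of every closed characteristic from below, and a polygon for which it is an equality turns out to be a characteristic.

\begin{lemma}\label{average}
Let $z$ be a loop with $\dz=\sum_ia_iv_i$ almost everywhere, where the functions $a_i\ge0$ are integrable, and let $L=\sum_i\int_0^1a_i$. Then
\[
2A(z)\le\mu L^2 .
\]
\end{lemma}

We call $L$ the \emph{length} of $z$, with respect to the given coefficients $a_i$.

\begin{proof}
We may assume that $L>0$. Put $t_i=\int_0^1a_i$. Since $z$ is closed, $t/L\in\Delta$, and so $Q(\sigma,t)\le\mu L^2$ for every $\sigma\in S_m$.

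Let $T_1,\dots,T_m$ be independent random points of $[0,1]$, where $T_i$ has density $a_i/t_i$ if $t_i>0$ and is uniform otherwise. They are almost surely distinct, so they determine a random permutation $\sigma$ by $T_{\sigma(1)}<\dots<T_{\sigma(m)}$. Then
\begin{align*}
\mathbb E\,Q(\sigma,t)&=\sum_{i\ne j}\omega(v_i,v_j)\,t_it_j\,\mathbb P(T_i<T_j)\\
&=\sum_{i\ne j}\omega(v_i,v_j)\iint_{0<r<s<1}a_i(r)a_j(s)\,dr\,ds=2A(z).
\end{align*}
The last equality is \eqref{action}, because the omitted terms with $i=j$ contain the factor $\omega(v_i,v_i)=0$. Hence $2A(z)\le\mu L^2$.
\end{proof}

The lemma applies to every closed polygon, since the $v_i$ span $\R^{2n}$ positively. The square with edges $u,Ju,-u,-Ju$ has action $|u|^2$, so it follows that $\mu>0$.

\begin{lemma}\label{fit}
Suppose that $t\in\Delta$ and $Q(\sigma,t)=\mu$. Let $z$ be the closed polygon which starts at $0$ and has consecutive edges
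\[
\mu^{-1}t_{\sigma(1)}v_{\sigma(1)},\ \dots,\ \mu^{-1}t_{\sigma(m)}v_{\sigma(m)} .
\]
Then a translate $\gamma$ of $z$ is a closed characteristic on $\partial K$ of action $1/(2\mu)$. Whenever $t_i>0$, its edge in the direction $v_i$ lies in $F_i$.
\end{lemma}

\begin{proof}
The polygon $z$ has length $1/\mu$, and $2A(z)=1/\mu$ by \eqref{polygon}. For each $i$, choose a vertex $x_i$ at which $\omega(\cdot,v_i)$ attains its maximum on $z$. We claim that
\begin{equation}\label{claim}
\sum_i\lambda_i\,\omega(x_i,v_i)\le1\qquad\text{for every }\lambda\in\Delta .
\end{equation}
Fix $\lambda\in\Delta$ and $\varepsilon>0$. For each $i$, insert the vector $\varepsilon\lambda_iv_i$ into the list of edges of $z$ at the position of the vertex $x_i$, in any order if several positions coincide. The new edges sum to zero, so we obtain a closed polygon $z_\varepsilon$ of length $1/\mu+\varepsilon$. The old edges preceding $\varepsilon\lambda_iv_i$ sum to $x_i$, and those following it sum to $-x_i$. Its pairings with the old edges therefore contribute $2\varepsilon\lambda_i\omega(x_i,v_i)$ to \eqref{polygon}, while the pairings of two new edges contribute $O(\varepsilon^2)$. By Lemma \ref{average},
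\[
\frac1\mu+2\varepsilon\sum_i\lambda_i\,\omega(x_i,v_i)+O(\varepsilon^2)=2A(z_\varepsilon)\le\mu\Big(\frac1\mu+\varepsilon\Big)^2=\frac1\mu+2\varepsilon+\mu\varepsilon^2 .
\]
Comparing the terms of first order in $\varepsilon$ gives \eqref{claim}.

By \eqref{claim} and Farkas' lemma, there is $b\in\R^{2n}$ with $\omega(b,v_i)\le1-\omega(x_i,v_i)$ for all $i$. By \eqref{facets} and the choice of the $x_i$, the polygon $\gamma=z+b$ lies in $K$. Along its edge $\mu^{-1}t_iv_i$, the function $\omega(\cdot,v_i)$ is equal to a constant $\kappa_i\le1$. Hence
\[
\frac1\mu=2A(\gamma)=\int_0^1\omega(\gamma,\dg)\,ds=\frac1\mu\sum_it_i\kappa_i .
\]
Since $\sum t_i=1$, this forces $\kappa_i=1$ whenever $t_i>0$. Thus each non-zero edge lies in the corresponding facet $F_i$ and is a positive multiple of $Jn_i$, so $\gamma$ is a closed characteristic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{formula} and \ref{simple}]
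Let $\gamma$ be any closed characteristic on $\partial K$. Write $\dg=\sum_ia_iv_i$, where the $a_i\ge0$ are integrable and $a_i(s)=0$ unless $\gamma(s)\in F_i$.\footnote{By Carath\'eodory's theorem, for almost every $s$ the vector $\dg(s)$ lies in the cone of a linearly independent subset of $\{v_i:\gamma(s)\in F_i\}$. Use the first such subset in a fixed enumeration. This splits $[0,1]$, up to a null set, into finitely many measurable sets, on each of which the $a_i(s)$ are linear functions of $\dg(s)$.} The length $L$ is positive because $\gamma$ is not constant. By \eqref{facets},
\[
2A(\gamma)=\sum_i\int_0^1a_i\,\omega(\gamma,v_i)\,ds=L .
\]
Lemma \ref{average} now reads $L\le\mu L^2$, and so $A(\gamma)=L/2\ge1/(2\mu)$. The closed characteristic of Lemma \ref{fit} attains this bound. Therefore $\ehz(K)=1/(2\mu)$, which is Theorem \ref{formula}.

The same characteristic has the form required in Theorem \ref{simple}. It can meet the relative interior of $F_i$ only along its edge in the direction $v_i$, since every other non-zero edge lies in a different facet.
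\end{proof}

\begin{remark}\label{clarke}
One form of Clarke's principle (see \cite{AM} and \cite[Remark 1.4]{HK}) states, in our notation, that
\[
\frac1{2\ehz(K)}=\sup\big\{2A(z):\ z\text{ is a loop with }\dz\in\operatorname{conv}\{v_1,\dots,v_m\}\text{ a.e.}\big\}.
\]
Such loops admit coefficients with $\sum a_i=1$, so the supremum is at most $\mu$ by Lemma \ref{average}. It is at least $\mu$ by \eqref{polygon}, applied to the polygon with edges $t_{\sigma(i)}v_{\sigma(i)}$ for a maximizing pair $(\sigma,t)$. With this principle in hand, Theorem \ref{formula} thus follows from Lemma \ref{average} alone.
\end{remark}

\begin{remark}
Lemma \ref{average} allows each direction to occur any number of times. Together with Theorem \ref{formula}, it therefore gives the upper bound for sequences of normals with repetitions \cite[Remark 3.8]{HK}, which is used there to prove subadditivity under hyperplane cuts.
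\end{remark}

\end{document}
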